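\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\len}{len}
\title[Essentially finite rank]{Essentially finite rank for the homotopy fixed points of tori in the Morava stabilizer group}
\author{Claude}
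\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $E_n$ be the Morava $E$-theory of height $n\geq 2$, let $G$ be a closed subgroup of the Morava stabilizer group, and let $X$ be a finite spectrum of type $n-1$ annihilated by $p$. The homotopy groups of $E_n^{hG}\wedge X$ form a product of $v_{n-1}$-towers, and Devinatz calls them essentially of finite rank if only finitely many of the towers are infinite. This property is known for non-central procyclic groups and in some cases at height two. We prove, at every height and every prime, that for a group $G$ with abelian Lie algebra it holds if and only if this Lie algebra is not central. This covers all maximal tori, and answers for these groups the question of Devinatz whether the property is independent of $X$. We also bound the density of the long finite towers. For a maximal torus, only boundedly many towers of length at least $L$ begin in any range of $L$ consecutive degrees.
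\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The action of the Morava stabilizer group $\GG_n$ on the Lubin-Tate deformation ring governs the $K(n)$-local stable homotopy category. By the work of Goerss-Hopkins-Miller, it lifts to an action on the Morava $E$-theory spectrum $E=E_n$. Devinatz and Hopkins attach to every closed subgroup $G\subseteq\GG_n$ a homotopy fixed point spectrum $E^{hG}$, whose homotopy groups are computed by a spectral sequence from the continuous cohomology of $G$ (cf. \cite{DH}). For $G=\GG_n$ one obtains the $K(n)$-local sphere. Since the action is very complicated, even qualitative finiteness statements about these homotopy groups are hard to come by once $G$ is infinite and $n\geq3$.

In \cite{Dev07}, Devinatz proposed the normalizer $H_n=W(\F_{p^n})^\times\rtimes\Gal(\F_{p^n}/\F_p)$ of the unramified maximal torus as a test case, and computed the mod $p$ homotopy of $E^{hH_2}$ for odd $p$. The answer is not of finite type, but it contains only two infinite $v_1$-towers. This led him to the notion of \emph{essentially finite rank}, and to the question whether, for a given $G$, this property of $\pi_*(E^{hG}\wedge X)$ is independent of the finite spectrum $X$ of type $n-1$ (cf. \cite{Dev07}, end of Section 4). In \cite{Dev08} he established the property at all heights when $G$ is generated by a strict automorphism of infinite order modulo the centre, and obtained further cases at height two. The homotopy groups of the $K(n)$-local sphere itself have recently been shown to be of finite type (cf. \cite{OAI}), and the cohomology of the norm one subgroup with coefficients in a perfectoid extension of $\F_{p^n}((u_{n-1}))$ has been computed in \cite{BMR}. These two results concern groups which contain the norm one subgroup, and the example of $H_2$ shows that the first has no analogue for tori. In this article we decide when $\pi_*(E^{hG}\wedge X)$ is essentially of finite rank for every $G$ with abelian Lie algebra, and in particular for $H_n$ at all heights.

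To state the results, let $n\geq2$ and let $D$ be the central division algebra of invariant $1/n$ over $\Q_p$, so that the Lie algebra $\g$ of $G$ is a subalgebra of $D$. Let $X$ be a $K(n-2)_*$-acyclic finite spectrum whose identity map is annihilated by $p$, and let $\nu$ be a $v_{n-1}$-self map of $X$. Then there is an isomorphism of graded $\F_p[\nu]$-modules
\begin{equation}\tag{$*$}\label{decomp}
\pi_*(E^{hG}\wedge X)\cong\prod_\alpha\Sigma^{n_\alpha}\F_p[\nu]\times\prod_\beta\Sigma^{m_\beta}\F_p[\nu]/(\nu^{l_\beta})
\end{equation}
(cf. \cite{Dev07}, Proposition 4.5 and \cite{Tor}, Proposition 4.10). We call the factors \emph{towers}, of length $\infty$ and $l_\beta$ respectively, and say that they \emph{begin} in the degrees $n_\alpha$ and $m_\beta$. The module is \emph{essentially of finite rank} if there are only finitely many indices $\alpha$. Our main result is that, if $\g$ is abelian and $K(n-1)_*X\neq0$, then
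\[
\pi_*(E^{hG}\wedge X)\text{ is essentially of finite rank}\iff\g\not\subseteq\Q_p
\]
(cf. Theorem \ref{main}). There is no condition on $p$, and $G$ may have torsion. The proof that the rank is finite compares two counts.
\begin{enumerate}[leftmargin=*]
\item[1.] We bound the number of long towers from above. By a theorem of Wintenberger, the action of an abelian $p$-adic Lie group on $\F_{p^n}[[u_{n-1}]]/(u_{n-1}^L)$ is a Galois action on a truncated ring of integers of a local field. A basis due to Sen then allows us to show that, up to short torsion, the cohomology needs only boundedly many generators over the invariants. Unlike finiteness of the rank, the resulting estimate is visibly preserved by kernels, cokernels and extensions, and so it passes through the homotopy fixed point spectral sequence.
\item[2.] The norm of $u_{n-1}$ gives rise to a periodicity of $E^{hG}\wedge X/\nu^L$. Every infinite tower therefore produces many long ones. Up to a constant, their number is the upper bound of step 1, and this bounds the rank.
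\end{enumerate}

Our second result makes step 1 explicit by means of Keating's computation of the ramification of the action (cf. \cite{Kea88}). Put $d:=\dim\g/(\g\cap\Q_p)$ and assume $d\geq1$. Then the number of towers of length at least $L$ which begin in a given range of $L$ consecutive degrees is
\[
O\big(L^{1-d/(n-1)}\big)\qquad(L\to\infty),
\]
uniformly in the range (cf. Corollary \ref{density}). For a maximal torus we have $d=n-1$, and the number is bounded. This extends to all heights a pattern which is visible in the calculation for $H_2$.

The subgroups with abelian Lie algebra are exactly the virtually solvable ones, because $D$ has no non-zero nilpotent elements. We expect the rank to be essentially finite for all the remaining closed subgroups too, but we do not prove this. Step 2 works for any $G$, whereas step 1 uses commutativity in an essential way.

\subsection*{Notation and conventions}
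We fix a prime $p$ and an integer $n\geq2$, and put $k:=\F_{p^n}$ and $\OO:=k[[t]]$. We write $\SSS_n=\OO_D^\times$ and $\GG_n=\SSS_n\rtimes\Gal(k/\F_p)$. The coefficient ring of $E$ is $E_*=W(k)[[u_1,\dots,u_{n-1}]][u^{\pm1}]$ with $u$ in degree $-2$. We put $I:=(p,u_1,\dots,u_{n-2})$ and $v:=v_{n-1}=u_{n-1}u^{1-p^{n-1}}$. As in \cite{Dev07}, a finite spectrum may be understood to be any object of the thick subcategory generated by $L_nS^0$; its dual is denoted by $(-)^\vee$. All group cohomology is continuous. A local field has finite residue field and arbitrary characteristic. If $V$ is a finitely generated module over a discrete valuation ring, then $\mu(V)$ is its minimal number of generators; we write $\mu_F(V)$ if the ring is the valuation ring $\OO_F$ of a local field $F$. If $\varphi$ is a homogeneous endomorphism of a graded abelian $p$-group $N$, then
\[
\len(\varphi\,|\,N):=\sup_{j\in\Z}\ \mathrm{length}\big(\varphi(N_j)\big).
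\]

\section{Abelian groups of automorphisms of $k[[t]]$ and their cohomology}

This section is purely algebraic. We first replace a truncation of $\OO$ by a truncated ring of integers and estimate the ramification of the resulting extension. We then treat one automorphism at a time, and deduce the bound on cohomology on which the rest of the article depends.

\subsection{The field of norms and ramification}\label{norms}
Let $\Gamma$ be a closed subgroup of the group $\Aut_k(\OO)$ of continuous $k$-algebra automorphisms, and assume that $\Gamma\cong\Z_p^d$ with $d\geq1$. For $\gamma\in\Aut_k(\OO)$ let $i(\gamma)$ be the $t$-adic valuation of $\gamma(t)/t-1$. For $x\geq0$ put
\[
\Gamma[x]:=\{\gamma\in\Gamma\mid i(\gamma)\geq x\},\qquad e_\Gamma(x):=[\Gamma:\Gamma[x]].
\]
The groups $\Gamma[x]$ form a basis of open neighbourhoods of the identity. The operator $\gamma-1$ raises valuations by at least $i(\gamma)$, and $\gamma^p-1=(\gamma-1)^p$. Hence $i(\gamma^p)\geq p\,i(\gamma)$, and
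\begin{equation}\label{doubling}
e_\Gamma(px)\leq p^d\,e_\Gamma(x).
\end{equation}

\begin{theorem}[Wintenberger]\label{wint}
There are a local field $K$ with residue field $k$ and a totally ramified Galois extension $K_\infty/K$ with group $\Gamma$ having the following properties.
\begin{enumerate}[leftmargin=*]
\item[\textnormal{1.}] The upper ramification groups are $\Gamma^z=\Gamma[\psi(z)]$, where $\psi(z)=\int_0^z[\Gamma:\Gamma^y]\,dy$.
\item[\textnormal{2.}] If $L\geq1$ is an integer and $F$ is the fixed field of $\Gamma[2L]$, then there is a $\Gamma$-equivariant ring isomorphism $\OO/t^L\OO\cong\OO_F/\mathfrak{m}_F^L$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite{Win80} (see also \cite{Kea09}), the field $k((t))$ with its $\Gamma$-action is the field of norms of such an extension. Part 1 is \cite{Win83}, 3.3.4. The same result, applied to $K_\infty/F$, shows that the first ramification break of this extension is at least $2L$. Since $(p-1)/p\geq1/2$, part 2 follows from \cite{Win83}, 2.2.1 and 2.3.1.
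\end{proof}

For the rest of this section, given $L\geq2$, we let $F$ be as in the theorem and put $e:=e_\Gamma(2L)=[F:K]$. Choose representatives of $\Gamma/\Gamma[2L]$ and set
\[
\lambda:=\prod_{\gamma\in\Gamma/\Gamma[2L]}\gamma(t)\in\OO .
\]
This element has valuation $e$ and satisfies
\begin{equation}\label{almostinv}
\gamma(\lambda)/\lambda\equiv1\pmod{t^L}\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Its image in $\OO_F/\mathfrak{m}_F^L$ is the class of the norm of a uniformizer of $F$, that is, of a uniformizer of $K$.

Let $w$ be the valuation of $F$ with $w(F^\times)=\Z$. We use this one valuation on all subfields. If $K\subseteq F'\subseteq F$, if $\pi$ is a uniformizer of $F'$, and if $\tau\in\Gal(F'/K)$, then we put $\iota(\tau):=w(\tau(\pi)/\pi-1)$.

\begin{lemma}\label{ramif}
We have $e\leq4p^dL$. If $K\subseteq F'\subseteq F$, $\sigma\in\Gal(F'/K)$ and $\delta>0$, then the number of elements $\tau\in\langle\sigma\rangle$ with $\iota(\tau)>\delta$ is at most
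\[
P(\delta):=\max\{1,\,4p^{d+1}L/\delta\}.
\]
\end{lemma}
\begin{proof}
We may assume that $\Delta:=\Gal(F/K)$ is non-trivial. Let $y\geq1$ be its largest upper break, and let $e_K\leq\infty$ be the absolute ramification index of $K$, so that $w(p)=e\,e_K$. By local class field theory, $\Delta^z$ is the image of the unit group $U_K^{\lceil z\rceil}$. The $p$-th power map sends $U_K^j$ into $U_K^{\min\{pj,\,j+e_K\}}$. For $z>\max\{y/p,\,y-e_K\}$ the group $\Delta^z$ is therefore annihilated by $p$, and has order at most $p^d$. Since $\Gamma^y\not\subseteq\Gamma[2L]$, part 1 of Theorem \ref{wint} gives
\[
2L>\psi(y)=\int_0^y[\Delta:\Delta^z]\,dz\geq p^{-d}e\cdot\min\{y/2,\,e_K\}.
\]
Thus $e\cdot\min\{y,e_K\}\leq4p^dL$, which proves the first assertion.

Let $1\neq\tau\in\Gal(F'/K)$. The lower breaks of $F'/K$ are at most $\psi_{F'/K}(y)\leq[F':K]\,y$, and so $\iota(\tau)\leq e\,y$. Moreover, $\iota(\tau)\leq w(p)/(p-1)$ (cf. \cite{Ser}, Chapter IV, \S2, Exercise 3). It follows that
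\[
\iota(\tau)\leq4p^dL .
\]
Expanding $\tau^p-1$ in powers of $\tau-1$, we also find
\[
\iota(\tau^p)\geq\min\{p\,\iota(\tau),\ \iota(\tau)+w(p)\}=p\,\iota(\tau).
\]
The elements which we have to count form a cyclic group, say of order $p^s$ with generator $\tau$. If $s\geq1$, then $p^{s-1}\delta\leq\iota(\tau^{p^{s-1}})\leq4p^dL$, as required.
\end{proof}

\subsection{Invariants of a semilinear automorphism}
Over a discrete valuation ring, $\mu$ does not increase on passing to a submodule or to a quotient. We shall also use the following subadditivity.

\begin{lemma}\label{mu}
Let $V'\to V\to V''$ be an exact sequence of finitely generated modules over a discrete valuation ring, and let $a',a''$ be elements of the ring. Then $\mu(a'a''V)\leq\mu(a'V')+\mu(a''V'')$.
\end{lemma}
\begin{proof}
We may assume that the sequence is short exact. Choose a submodule $N\subseteq V$ with $\mu(a''V'')$ generators which maps onto $a''V''$. Then $a''V\subseteq N+V'$, and hence $a'a''V\subseteq N+a'V'$.
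\end{proof}

Fix fields $K\subseteq F''\subseteq F'\subseteq F$ such that $F'/F''$ is cyclic with generator $\sigma$, and a non-zero element $a$ of the maximal ideal of $\OO_K$. The basis in the next proof is the one used by Sen in \cite{Sen}.

\begin{lemma}\label{sen}
For every non-zero ideal $\mathfrak{a}$ of $\OO_{F'}$ we have $\mu_{F''}\big(a\cdot(\OO_{F'}/\mathfrak{a})^\sigma\big)\leq P(w(a))$.
\end{lemma}
\begin{proof}
Write $[F':F'']=p^s$, let $\pi$ be a uniformizer of $F'$, and put
\[
x_j:=\pi\,\sigma(\pi)\cdots\sigma^{j-1}(\pi)\qquad(0\leq j<p^s).
\]
These elements form a basis of $\OO_{F'}$ over $\OO_{F''}$, and $(\sigma-1)x_j=x_j(\sigma^j(\pi)/\pi-1)$. For $j>0$ the normalized valuation of $(\sigma-1)x_j$ in $F'$ is $j+i_j$, where $i_j:=\iota(\sigma^j)/w(\pi)$.

The integers $j+i_j$ with $0<j<p^s$ are pairwise incongruent modulo $p^s$. Indeed, if $j$ and $j'$ have the same $p$-adic valuation, then $i_j=i_{j'}$. If $j$ has valuation $l$ and $j'$ has larger valuation, then $i_j\equiv i_{j'}\pmod{p^{l+1}}$ by \cite{Sen}, Theorem 1, whereas $j\not\equiv j'\pmod{p^{l+1}}$. Consequently, for $f=\sum_jc_jx_j$ with $c_j\in\OO_{F''}$, we have
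\[
w\big((\sigma-1)f\big)=\min_{j>0}\big(w(c_jx_j)+\iota(\sigma^j)\big).
\]
If $(\sigma-1)f\in\mathfrak{a}$, it follows that $ac_jx_j\in\mathfrak{a}$ whenever $\iota(\sigma^j)\leq w(a)$. So $a\cdot(\OO_{F'}/\mathfrak{a})^\sigma$ is contained in the $\OO_{F''}$-span of those $x_j$ for which $\iota(\sigma^j)>w(a)$. By Lemma \ref{ramif} there are at most $P(w(a))$ of them.
\end{proof}

\begin{proposition}\label{onestep}
Let $V$ be a finite $\OO_{F'}$-module with $\mu_{F'}(V)\leq\beta$, and let $\gamma$ be a $\sigma$-semilinear automorphism of $V$. Then the invariants and the coinvariants of $\gamma$ satisfy
\[
\mu_{F''}(a^\beta\,V^\gamma)\leq\beta P(w(a)),\qquad\mu_{F''}(a^\beta\,V_\gamma)\leq\beta P(w(a)).
\]
\end{proposition}
\begin{proof}
The submodule $\OO_{F'}V^\gamma$ of $V$ needs at most $\beta$ generators. By Nakayama's lemma we may choose generators $y_1,\dots,y_\beta$ which lie in $V^\gamma$. Let $V_j$ be the span of $y_1,\dots,y_j$. Then $V_j/V_{j-1}\cong\OO_{F'}/\mathfrak{a}_j$ for a non-zero ideal $\mathfrak{a}_j$, with $\gamma$ acting as $\sigma$. Thus $V^\gamma$ has a filtration whose $\beta$ graded pieces embed into the modules $(\OO_{F'}/\mathfrak{a}_j)^\sigma$. The first inequality follows from Lemma \ref{mu} and Lemma \ref{sen}.

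The Pontryagin dual $V^*$ is an $\OO_{F'}$-module with the $\sigma$-semilinear automorphism $\chi\mapsto\chi\circ\gamma^{-1}$, whose invariants are dual to $V_\gamma$. A finite module over $\OO_{F'}$ or $\OO_{F''}$ is isomorphic to its dual. Hence the second inequality is the first one for $V^*$.
\end{proof}

\subsection{The cohomology of truncated modules}
The constants in the following theorem do not depend on $\Gamma$. This will allow us to meet the hypothesis on $e$ by shrinking the group.

\begin{theorem}\label{algebraic}
Let $m,\beta\geq1$ be integers and let $\varepsilon>0$. There are constants $0<\eta\leq1/2$ and $C$, depending only on $k$, $m$, $\beta$ and $\varepsilon$, with the following property. Let $A\cong\Z_p^m$ act on $\OO$ through a continuous surjection onto a group $\Gamma$ as in Subsection \ref{norms}, and let $L$ be an integer with $e=e_\Gamma(2L)\leq\eta L$. Let $V$ be an $\OO/t^L\OO$-module with at most $\beta$ generators and with a continuous semilinear $A$-action. Then there is an integer $c\geq0$ with
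\[
ce\leq\varepsilon L\qquad\text{and}\qquad\mathrm{length}\big(\lambda^cH^*(A,V)\big)\leq CL/e .
\]
\end{theorem}
\begin{proof}
By Theorem \ref{wint} we may view $V$ as an $\OO_F$-module with a semilinear $A$-action, and $\lambda$ as a uniformizer of $K$. Choose a basis $\gamma_1,\dots,\gamma_m$ of $A$. Let $A_j$ be the closed subgroup generated by $\gamma_1,\dots,\gamma_j$, and let $F_j$ be its fixed field in $F$. Then $F_0=F$, $F_m=K$, and $F_{j-1}/F_j$ is cyclic with generator $\gamma_j$. The total cohomology $V_j:=H^*(A_j,V)$ is a finite $\OO_{F_j}$-module with a semilinear $A$-action, and the Hochschild-Serre spectral sequence gives exact sequences of $\OO_{F_j}$-modules
\begin{equation}\label{hs}
0\longrightarrow(V_{j-1})_{\gamma_j}\longrightarrow V_j\longrightarrow(V_{j-1})^{\gamma_j}\longrightarrow0 .
\end{equation}

We prove by induction on $j$ that for every $\varepsilon>0$ there are $0<\eta\leq 1/2$ and an integer $C\geq1$, depending only on $p,m,\beta,\varepsilon$, such that $e\leq\eta L$ implies $\mu_{F_j}(\lambda^cV_j)\leq C$ for some $c$ with $ce\leq\varepsilon L$. For $j=0$ take $c=0$ and $C=\beta$. Let $j>0$, and let $\eta',C',c'$ be given by the induction hypothesis for $\varepsilon/4$. Put
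\[
\eta:=\min\Big\{\eta',\frac{\varepsilon}{4C'}\Big\},\qquad c'':=\Big\lfloor\frac{\varepsilon L}{4C'e}\Big\rfloor .
\]
If $e\leq\eta L$, then $c''\geq1$, and so $c''e\geq\varepsilon L/(8C')$. Since $d\leq m$, we get
\[
P(c''e)\leq P':=\big\lceil32\,p^{m+1}C'/\varepsilon\big\rceil .
\]
We apply Proposition \ref{onestep} to the module $V':=\lambda^{c'}V_{j-1}$, which has at most $C'$ generators, and to $a=\lambda^{c''}$. The module $\lambda^{c'}(V_{j-1})^{\gamma_j}$ is contained in $(V')^{\gamma_j}$, and $\lambda^{c'}(V_{j-1})_{\gamma_j}$ is a quotient of $(V')_{\gamma_j}$. After multiplication by $\lambda^{c'+C'c''}$, each outer term of \eqref{hs} therefore needs at most $C'P'$ generators. By Lemma \ref{mu} we obtain $\mu_{F_j}(\lambda^cV_j)\leq2C'P'$ for $c:=2(c'+C'c'')$, and $ce\leq\varepsilon L$. This completes the induction.

Finally, the $\OO_K$-module $V_m=H^*(A,V)$ is annihilated by $\lambda^{\lceil L/e\rceil}$, and $\lceil L/e\rceil\leq2L/e$. The bound on the number of generators of $\lambda^cV_m$ thus gives the bound on its length.
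\end{proof}

\section{Long towers in the homotopy of $E^{hG}\wedge X$}

We now single out a class of graded $\F_p[\nu]$-modules in which long towers are rare, and which is stable under the operations occurring in a spectral sequence. Theorem \ref{algebraic} places first the cohomology of $G$, and then the homotopy of $E^{hG}\wedge X$, in this class.

\subsection{Sparse modules}
The quantity $\len(\varphi\,|\,N)$ does not increase on passing to a $\varphi$-stable subquotient of $N$, and $\len(\varphi^\delta\,|\,N)$ is a non-increasing function of $\delta$.

\begin{lemma}\label{len}
Let $N'\to N\to N''$ be an exact sequence of graded abelian $p$-groups with compatible homogeneous endomorphisms $\varphi$. Then
\[
\len(\varphi^{\delta'+\delta''}\,|\,N)\leq\len(\varphi^{\delta'}\,|\,N')+\len(\varphi^{\delta''}\,|\,N'').
\]
\end{lemma}
\begin{proof}
In each degree, the kernel of the composite of $N\to N''$ with $\varphi^{\delta''}$ has colength at most $\len(\varphi^{\delta''}\,|\,N'')$. The map $\varphi^{\delta''}$ sends this kernel into the image of $N'$.
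\end{proof}

Let $\nu$ be a variable of positive degree, and let $f$ be a positive function on the positive integers. We write $N[\nu^L]$ for the kernel of $\nu^L$ on $N$.

\begin{definition}
A graded $\F_p[\nu]$-module $N$ is \emph{$f$-sparse} if for every $\varepsilon>0$ there is a constant $C$ such that
\[
\len(\nu^\delta\,|\,N/\nu^LN)\leq Cf(L)\qquad\text{and}\qquad\len(\nu^\delta\,|\,N[\nu^L])\leq Cf(L)
\]
for all sufficiently large $L$ and all integers $\delta\geq\varepsilon L$.
\end{definition}

\begin{proposition}\label{serre}
Shifts and extensions of $f$-sparse modules are $f$-sparse. So are the kernel and the cokernel of a homogeneous map between $f$-sparse modules.
\end{proposition}
\begin{proof}
Call a bounded complex $N^\bullet$ of graded $\F_p[\nu]$-modules $f$-sparse if the estimate of the definition holds for the action of $\nu^\delta$ on every cohomology module of $N^\bullet\otimes^{\mathbf{L}}_{\F_p[\nu]}\F_p[\nu]/(\nu^L)$. For a single module this agrees with the definition. The condition is stable under shifts and direct summands. By Lemma \ref{len} and the long exact cohomology sequence, it holds for the third term of a distinguished triangle if it holds for the other two; here one uses the hypothesis with $\varepsilon/3$ in place of $\varepsilon$. This treats extensions. Since the category of graded $\F_p[\nu]$-modules has global dimension one, the cone of a map of modules is isomorphic in the derived category to the direct sum of its cokernel and its shifted kernel. This treats kernels and cokernels.
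\end{proof}

\subsection{The cohomology of $G$}\label{cohG}
Put $R:=E_*/I$, and identify $R_0$ with $\OO$ by means of $t=u_{n-1}$. The element $v\in R$ is $\GG_n$-invariant, and it is the product of $t$ and a unit.

\begin{lemma}\label{kernel}
The kernel of the action of $\SSS_n$ on $\OO$ is the centre $\Z_p^\times$.
\end{lemma}
\begin{proof}
An element $g\in\SSS_n$ acts trivially on $\OO$ if and only if it lifts to an automorphism of the formal group over $\OO$ induced by the universal deformation. This holds for $g\in\Z_p^\times$. The endomorphism ring of this formal group embeds into those of its special and of its geometric generic fibre, which have heights $n$ and $n-1$. If $g$ lifts, then $[\Q_p(g):\Q_p]$ therefore divides both $n$ and $n-1$.
\end{proof}

For the rest of this section, let $G\subseteq\GG_n$ be a closed subgroup whose Lie algebra $\g$ is abelian, and assume that $d=\dim\g/(\g\cap\Q_p)\geq1$. Choose an open normal subgroup $A\cong\Z_p^m$ of $G$ which is contained in $\SSS_n$ and whose image $\Gamma$ in $\Aut_k(\OO)$ is torsion-free. By Lemma \ref{kernel} we have $\Gamma\cong\Z_p^d$. From now on we take
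\[
f(L):=L/e_\Gamma(2L).
\]
Note that $f(bL)\leq b\,f(L)$ for every integer $b\geq1$.

\begin{proposition}\label{truncated}
Let $Q$ be a finitely generated graded $R$-module with a continuous semilinear $G$-action, and let $s\geq0$ and $\varepsilon>0$. There is a constant $C$ such that
\[
\len\big(v^\delta\,|\,H^s(G,Q/v^LQ)\big)\leq Cf(L)
\]
for all sufficiently large $L$ and all $\delta\geq\varepsilon L$.
\end{proposition}
\begin{proof}
The homogeneous components of $Q/v^LQ$ are $\OO/t^L\OO$-modules whose numbers of generators are bounded by an integer $\beta$ independent of $L$. Put $\varepsilon':=\varepsilon/(2s+2)$, and let $\eta$ and $C_1$ be the constants of Theorem \ref{algebraic} for $m,\beta,\varepsilon'$. Choose $l$ with $4p^{d-dl}\leq\eta$. The subgroup $A':=A^{p^l}$ is open and normal in $G$, and has image $\Gamma':=\Gamma^{p^l}$. For large $L$ we have $\Gamma[2L]\subseteq\Gamma'$, and so by Lemma \ref{ramif}
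\[
e':=e_{\Gamma'}(2L)=p^{-dl}e_\Gamma(2L)\leq\eta L .
\]
Thus Theorem \ref{algebraic} applies to $A'$ and to each homogeneous component $V$ of $Q/v^LQ$. Let $\lambda$ be the element attached to $\Gamma'$ and $L$, let $c$ be the resulting integer, and put $\delta':=\lceil\varepsilon'L\rceil$. Since $ce'\leq\delta'$, we can write $v^{\delta'}=z\lambda^c$ with a homogeneous $z\in R$. By \eqref{almostinv}, the class of $z$ modulo $t^L$ is $A'$-invariant. Multiplication by $v^{\delta'}$ on $H^*(A',V)$ therefore factors through $\lambda^cH^*(A',V)$, and
\[
\len\big(v^{\delta'}\,|\,H^*(A',Q/v^LQ)\big)\leq C_1L/e'=C_1p^{dl}f(L).
\]

Multiplication by $v^{\delta'}$ is $G/A'$-equivariant and factors through its image. For every $\F_p[G/A']$-module $N$ we have $\dim H^i(G/A',N)\leq[G:A']^i\dim N$. Hence there is a constant $C_2$ with
\[
\len\big(v^{\delta'}\,|\,H^i(G/A',H^{s-i}(A',Q/v^LQ))\big)\leq C_2f(L)\qquad(0\leq i\leq s).
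\]
By the Hochschild-Serre spectral sequence, $H^s(G,Q/v^LQ)$ has a $v$-stable filtration whose $s+1$ graded pieces are subquotients of these groups. Lemma \ref{len} now gives the bound $(s+1)C_2f(L)$ for $v^{(s+1)\delta'}$. This suffices, because $(s+1)\delta'\leq\varepsilon L$ for large $L$.
\end{proof}

\begin{corollary}\label{E2}
Let $Q$ be as in Proposition \ref{truncated}, and let $\nu$ act as $v^b$ for some $b\geq1$. Then $H^s(G,Q)$ is $f$-sparse for every $s\geq0$.
\end{corollary}
\begin{proof}
The $v$-torsion submodule of $Q$ is annihilated by a power of $v$. So is its cohomology, which is therefore $f$-sparse. By Proposition \ref{serre} and the long exact sequence, we may assume that $Q$ has no $v$-torsion. Up to a shift of degrees we then have exact sequences
\[
0\longrightarrow H^s(G,Q)/\nu^L\longrightarrow H^s(G,Q/v^{bL}Q)\longrightarrow H^{s+1}(G,Q)[\nu^L]\longrightarrow0,
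\]
and $H^0(G,Q)[\nu^L]=0$. The assertion follows from Proposition \ref{truncated} and the inequality $f(bL)\leq bf(L)$.
\end{proof}

\subsection{The homotopy groups}\label{homotopy}
We recall the properties of the homotopy fixed point spectral sequence that we need. They hold for every closed subgroup $G$.

\begin{theorem}[Devinatz-Hopkins, Hopkins-Ravenel]\label{ss}
For a finite spectrum $Y$ there is a natural spectral sequence
\[
\mathcal{E}_2^{s,j}=H^s(G,E_jY)\Longrightarrow\pi_{j-s}(E^{hG}\wedge Y),
\]
which is multiplicative if $Y$ is the endomorphism ring of a finite spectrum. There is an integer $s_0$, independent of $Y$, such that $\mathcal{E}_{s_0}=\mathcal{E}_\infty$ and such that the $s_0$-th step of the filtration of the abutment is zero.
\end{theorem}
\begin{proof}
This is the $K(n)$-local $E$-based Adams spectral sequence of $E^{hG}\wedge Y$ (cf. \cite{DH}, Theorem 2 and Appendix A). The integer $s_0$ exists because the $K(n)$-local sphere lies in the thick tensor ideal generated by $E$ (cf. \cite{DH}, Appendix A and \cite{Mat}, Sections 4 and 10).
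\end{proof}

Let $X$ be a finite spectrum with $K(n-2)_*X=0$ and $p\cdot\mathrm{id}_X=0$. Then $E_*X$ and $E_*(X^\vee\wedge X)$ are finitely generated $E_*$-modules, annihilated by $p$ and by a power of $I$. Let $\nu$ be a $v_{n-1}$-self map of $X$. Some iterate of $\nu$ induces multiplication by a positive power of $v$ on $E_*X$ (cf. \cite{HS} and \cite{HSt}). As endomorphisms of the $E$-module $E\wedge X$, this iterate and this power of $v$ commute. Their difference is zero on homotopy groups, and so it is nilpotent because $E_*$ has finite global dimension. Passing to a further $p$-power iterate, we can thus arrange that
\begin{equation}\label{normalization}
E\wedge\nu=v^b\quad\text{as $E$-module endomorphisms of $E\wedge X$, for some $b\geq1$.}
\end{equation}
Replacing $\nu$ by $\nu^a$ splits a tower of length $l$ into at most $a$ towers. One of them begins in the same degree and has length at least $l/a$. So this replacement affects neither the finiteness of the rank nor Corollary \ref{density} below, and we assume \eqref{normalization} from now on.

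\begin{theorem}\label{sparse}
Let $G$ and $f$ be as in Subsection \ref{cohG}. Then $\pi_*(E^{hG}\wedge X)$ is an $f$-sparse $\F_p[\nu]$-module.
\end{theorem}
\begin{proof}
The $I$-adic filtration of $E_*X$ is finite, and it is stable under $G$ and $\nu$. Corollary \ref{E2} applies to its graded pieces. By Proposition \ref{serre} and the long exact sequences, $\mathcal{E}_2^{s,*}=H^s(G,E_*X)$ is $f$-sparse for every $s$. The differentials are $\nu$-linear by naturality. Using Proposition \ref{serre} again, we see by induction on $r$ that every $\mathcal{E}_r^{s,*}$ is $f$-sparse. By Theorem \ref{ss}, the abutment is a finite iterated extension of shifts of the modules $\mathcal{E}_{s_0}^{s,*}$.
\end{proof}

\begin{corollary}\label{density}
There is a constant $C$ such that, for all sufficiently large $L$ and every set $J$ of $L$ consecutive integers, at most $CL^{1-d/(n-1)}$ of the towers in \eqref{decomp} have length at least $L$ and begin in $J$.
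\end{corollary}
\begin{proof}
Put $M:=\pi_*(E^{hG}\wedge X)$ and $\delta:=\lceil L/2\rceil$. Each tower of length at least $L$ which begins in a degree $j-i|\nu|$ with $\delta\leq i<L$ contributes one dimension to $(\nu^\delta M/\nu^LM)_j$. By Theorem \ref{sparse} there are $O(f(L))$ such towers, uniformly in $j$. The set $J$ is covered by a bounded number of these arithmetic progressions.

It remains to estimate $f$. An element $g\in\SSS_n$ acts trivially on $\OO/t^j\OO$ if and only if it lifts to an automorphism of the formal group over this ring. The largest such $j$ is computed in \cite{Kea88}, Theorem 1.1. The formula there shows that it is $O(p^{(n-1)l})$, uniformly for $g\notin\Z_p+p^l\OO_D$. An element of $\Gamma\smallsetminus\Gamma^{p^l}$ lifts to an element of $A$ outside $\Z_p+p^{l+l_0}\OO_D$, where $l_0$ depends only on $A$. Hence $\Gamma[C'p^{(n-1)l}]\subseteq\Gamma^{p^l}$ for a constant $C'$ and all $l$. It follows that $e_\Gamma(x)$ is at least a positive constant times $x^{d/(n-1)}$, and so $f(L)=O(L^{1-d/(n-1)})$.
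\end{proof}

\begin{remark}
For $n=2$, $p>2$, $G=H_2$ and the mod $p$ Moore spectrum, the finite towers have the lengths $(p+1)(1+p+\dots+p^i)$, and those of a given length recur with a period proportional to $p^i$ (cf. \cite{Dev07}, Theorem 3.8). So the order of magnitude in Corollary \ref{density} is attained in this case.
\end{remark}

\section{The number of infinite towers}

In this section we construct the periodicity of step 2 and prove the main theorem. We keep the spectrum $X$ and the self map $\nu$ of Subsection \ref{homotopy}.

\subsection{Periodicity}
Here $G$ may be any closed subgroup of $\GG_n$. For a finite spectrum $Y$, the homotopy ring of $E^{hG}\wedge Y^\vee\wedge Y$ acts on $\pi_*(E^{hG}\wedge Y)$. Producing permanent cycles and central elements by taking $p$-th powers is a standard device (cf. \cite{HS}, Section 3). What matters for us is that the exponent can be chosen uniformly.

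\begin{proposition}\label{period}
For every $a\geq1$ there is a power $\kappa$ of $p$ with the following property. Let $1\leq L'\leq\infty$, where $t^\infty=v^\infty=0$, and assume that the image of $G$ in $\Aut(\OO/t^{L'+1}\OO)$ has finite order $e'$. Let $Y$ be a finite spectrum with $p^2\cdot\mathrm{id}_Y=0$ such that $E_*(Y^\vee\wedge Y)$ is annihilated by $I^a$ and by $v^{L'}$. Then $\pi_*(E^{hG}\wedge Y^\vee\wedge Y)$ contains a central unit of degree $\kappa e'|v|$.
\end{proposition}
\begin{proof}
Let $g_1,\dots,g_{e'}\in G$ represent the image of $G$, and put $\lambda:=\prod_ig_i(t)$. As in \eqref{almostinv}, we have $g(\lambda)/\lambda\equiv1\pmod{t^{L'}}$ for all $g\in G$. So $v^{e'}/\lambda$ is a unit of $R$ of degree $e'|v|$ which is $G$-invariant modulo $v^{L'}$. Lift it to a homogeneous unit $z\in E_*$. Then $g(z)\equiv z$ modulo $I+(v^{L'})$. Since $p\in I$, it follows that $g(z^{p^a})\equiv z^{p^a}$ modulo $I^a+(v^{L'})$. Thus $z^{p^a}$ defines a $G$-invariant central unit of $E_*(Y^\vee\wedge Y)$, and hence a central unit of even degree on the $\mathcal{E}_2$-page of the spectral sequence for $Y^\vee\wedge Y$.

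All pages are annihilated by $p^2$. If $y$ is a central element of even degree in $\mathcal{E}_r^{0,*}$, then $d_r(y^{p^2})=p^2y^{p^2-1}d_r(y)=0$. Consequently $z^{p^{a+2s_0}}$ and its inverse are permanent cycles. Let $W$ be a homotopy class which represents the former. It is a unit, because the elements of positive filtration form a nilpotent ideal.

The operator $\mathrm{ad}(W):x\mapsto Wx-xW$ raises the filtration, and so $\mathrm{ad}(W)^{s_0}=0$. Choose $l$, depending only on $p$ and $s_0$, such that $p^2$ divides $\binom{p^l}{j}$ for $0<j<s_0$ and $p^l\geq s_0$. Then
\[
W^{p^l}x=\sum_{j}\binom{p^l}{j}\,\mathrm{ad}(W)^j(x)\,W^{p^l-j}=xW^{p^l}
\]
for all $x$. We may therefore take $\kappa=p^{a+2s_0+l}$.
\end{proof}

For $L\geq1$, let $X_L$ be the cofibre of $\nu^L$, and choose a self map $\bar\nu$ of $X_L$ which completes $\nu$ to a map of cofibre sequences. With $M:=\pi_*(E^{hG}\wedge X)$ and $M_L:=\pi_*(E^{hG}\wedge X_L)$, we have an exact sequence
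\begin{equation}\label{cofibre}
0\longrightarrow M/\nu^LM\longrightarrow M_L\longrightarrow M[\nu^L]\longrightarrow0,
\end{equation}
in which the last map shifts degrees and $\bar\nu$ induces $\nu$ on the outer terms.

\begin{corollary}\label{periodXL}
Let $G$ and $\Gamma$ be as in Subsection \ref{cohG}. There is a constant $C$ such that for every $L\geq1$ the group $M_L$ has an automorphism $W$ which commutes with $\bar\nu$ and has degree $q_L|\nu|$, where $q_L$ is an integer with
\[
e_\Gamma(2L)\leq q_L\leq C\,e_\Gamma(2L).
\]
\end{corollary}
\begin{proof}
The map $p\cdot\mathrm{id}_{X_L}$ factors through a suspension of $X$, and so $p^2\cdot\mathrm{id}_{X_L}=0$. Let $I^a$ annihilate $E_*(X^\vee\wedge X)$. By \eqref{normalization}, the module $E_*(X^\vee\wedge X_L)$ is an extension of the kernel by the cokernel of $v^{bL}$ on $E_*(X^\vee\wedge X)$. In turn, $E_*(X_L^\vee\wedge X_L)$ is an extension of two subquotients of $E_*(X^\vee\wedge X_L)$, up to shifts. It is therefore annihilated by $I^{4a}$ and by $v^{4bL}$.

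We apply Proposition \ref{period} with $4a$ and $L'=4bL$, and let $W$ be the $b$-th power of the resulting unit. Since $|\nu|=b|v|$, we get $q_L=\kappa e'$ with $\kappa$ independent of $L$. Here $e_\Gamma(4bL)\leq e'\leq[G:A]\,e_\Gamma(4bL)$, and \eqref{doubling} gives the asserted bounds.
\end{proof}

\subsection{Essentially finite rank}

\begin{theorem}\label{main}
Let $n\geq2$, and let $G$ be a closed subgroup of $\GG_n$ with abelian Lie algebra $\g$. Let $X$ be a $K(n-2)_*$-acyclic finite spectrum with $p\cdot\mathrm{id}_X=0$.
\begin{enumerate}[leftmargin=*]
\item[\textnormal{1.}] If $\g\not\subseteq\Q_p$, then $\pi_*(E^{hG}\wedge X)$ is essentially of finite rank.
\item[\textnormal{2.}] If $\g\subseteq\Q_p$ and $K(n-1)_*X\neq0$, then it is not.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Case $\g\not\subseteq\Q_p$}: Suppose that the decomposition \eqref{decomp} of $M$ contains $r$ infinite towers which begin in degrees congruent modulo $|\nu|$. It suffices to bound $r$. Multiplying their generators by suitable powers of $\nu$, we move them into one degree $j$. There they span an $r$-dimensional subspace $U$, and there is an integer $h\geq1$ such that $\nu^iy\notin\nu^{i+h}M$ for all $i\geq0$ and all $0\neq y\in U$. For $L\geq h$ we regard $U$ as a subgroup of $M_L$ by means of \eqref{cofibre}. Then
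\begin{equation}\label{persist}
\bar\nu^{L-h}y\neq0\quad\text{and}\quad\bar\nu^Ly=0\qquad\text{for all }0\neq y\in U.
\end{equation}

Let $W$ and $q=q_L$ be as in Corollary \ref{periodXL}, and put $\delta:=\lceil L/2\rceil$. As $\Gamma$ is infinite, we have $q\geq h$ and $L-h-\delta\geq L/3$ for all large $L$. Let $B\geq0$ be the largest integer with $\delta+Bq\leq L-h$. The endomorphism $\theta:=\bar\nu^qW^{-1}$ of $M_L$ has degree zero. We claim that the homomorphism
\[
U^{B+1}\longrightarrow M_L,\qquad(y_0,\dots,y_B)\longmapsto\bar\nu^\delta\sum_{i=0}^B\theta^iy_i,
\]
is injective. Indeed, let $i_0$ be minimal with $y_{i_0}\neq0$, and apply $\bar\nu^{L-h-\delta-i_0q}$ to the image. The result is
\[
\sum_{i\geq i_0}W^{-i}\,\bar\nu^{L-h+(i-i_0)q}\,y_i=W^{-i_0}\bar\nu^{L-h}y_{i_0}\neq0,
\]
by \eqref{persist} and because $q\geq h$. This proves the claim. Since all the elements $\theta^iy_i$ have degree $j$, we conclude that
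\[
\len(\bar\nu^\delta\,|\,M_L)\geq r(B+1)\geq\frac{rL}{3q}\geq\frac{r}{3C_1}\,f(L),
\]
where $C_1$ is the constant of Corollary \ref{periodXL}.

On the other hand, $M$ is $f$-sparse by Theorem \ref{sparse}. Let $C_2$ be the corresponding constant for $\varepsilon=1/5$. For large $L$ we have $2\lceil L/5\rceil\leq\delta$, and Lemma \ref{len} applied to \eqref{cofibre} gives
\[
\len(\bar\nu^\delta\,|\,M_L)\leq2C_2f(L).
\]
Hence $r\leq6C_1C_2$. Neither constant depends on the chosen towers, and so the first assertion follows.

\textbf{Case $\g\subseteq\Q_p$}: By Lemma \ref{kernel}, the group $G$ acts on $\OO$ through a finite quotient. Proposition \ref{period} with $Y=X$ and $L'=\infty$ provides an automorphism $W$ of the $\F_p[\nu]$-module $M$ of positive degree. The module $M[\nu]$ is finite in each degree, and $M$ is $\nu$-adically separated (cf. \cite{Dev07}, Proposition 4.1 and Proposition 4.5). In each degree, the groups $M[\nu]\cap\nu^iM$ therefore vanish for large $i$. Because of $W$, one value of $i$ works in all degrees. So the finite towers of $M$ have bounded length, and their product is the $\nu$-torsion submodule $T$ of $M$.

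Assume that $M$ is essentially of finite rank. Then $M/T$ is finitely generated, and hence bounded below. It also has an automorphism of positive degree, and so it is zero. Thus $E^{hG}\wedge\nu^{-1}X$ is contractible. As $E$ is an $E^{hG}$-module, it follows that $v^{-1}E_*X=0$, that is, $K(n-1)_*X=0$.
\end{proof}

The condition on $\g$ in Theorem \ref{main} does not involve $X$. This answers the question at the end of \cite{Dev07} for the groups under consideration.

\begin{corollary}
Let $G\subseteq\GG_n$ be a closed subgroup with abelian Lie algebra, and let $X$ range over the $K(n-2)_*$-acyclic finite spectra with $p\cdot\mathrm{id}_X=0$. If $\pi_*(E^{hG}\wedge X)$ is essentially of finite rank for one $X$ with $K(n-1)_*X\neq0$, then it is so for all $X$. This is the case for $G=H_n$, and more generally whenever $\g$ is a maximal subfield of $D$, at every prime and every height $n\geq2$.\qed
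\end{corollary}

\begin{thebibliography}{BMR+26}
\bibitem[BMR+26]{BMR} T. Barthel, L. Mann, R. Ray, T. M. Schlank, A. Senger, J. Weinstein and X. Zhou, \emph{On the chromatic splitting conjecture in coheight $1$}, arXiv:2611.27879 (2026).
\bibitem[Dev07]{Dev07} E. S. Devinatz, \emph{Homotopy groups of homotopy fixed point spectra associated to $E_n$}, Geom. Topol. Monogr. 10 (2007), 131--145.
\bibitem[Dev08]{Dev08} E. S. Devinatz, \emph{Towards the finiteness of $\pi_*L_{K(n)}S^0$}, Adv. Math. 219 (2008), 1656--1688.
\bibitem[DH04]{DH} E. S. Devinatz and M. J. Hopkins, \emph{Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups}, Topology 43 (2004), 1--47.
\bibitem[HS98]{HS} M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998), 1--49.
\bibitem[HSt99]{HSt} M. Hovey and N. P. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. 139 (1999), no. 666.
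\bibitem[Kea88]{Kea88} K. Keating, \emph{Lifting endomorphisms of formal $A$-modules}, Compositio Math. 67 (1988), 211--239.
\bibitem[Kea09]{Kea09} K. Keating, \emph{Wintenberger's functor for abelian extensions}, J. Th\'eor. Nombres Bordeaux 21 (2009), 665--678.
\bibitem[Mat16]{Mat} A. Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016), 403--541.
\bibitem[OAI26]{OAI} OpenAI, \emph{Finite generation for the $K(n)$-local sphere}, preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem[Sen69]{Sen} S. Sen, \emph{On automorphisms of local fields}, Ann. of Math. 90 (1969), 33--46.
\bibitem[Ser79]{Ser} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.
\bibitem[Tor03]{Tor} T. Torii, \emph{On degeneration of one-dimensional formal group laws and applications to stable homotopy theory}, Amer. J. Math. 125 (2003), 1037--1077.
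\bibitem[Win80]{Win80} J.-P. Wintenberger, \emph{Extensions ab\'eliennes et groupes d'automorphismes de corps locaux}, C. R. Acad. Sci. Paris S\'er. A-B 290 (1980), A201--A203.
\bibitem[Win83]{Win83} J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983), 59--89.
\end{thebibliography}
\end{document}
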